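\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Assumption}[Thm]{Assumption}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\epsilon}
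\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{A short proof of the existence of types\\ for tame $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a connected reductive group over a non-archimedean local field, split over a tame extension, whose Weyl group has order prime to the residual characteristic. Fintzen proved that each of its smooth irreducible complex representations contains a Kim--Yu type, and that each supercuspidal one is obtained by Yu's construction. We give a short proof of both statements, under the same hypotheses and in arbitrary characteristic. A single rigidity property of a well-chosen point of the building gives the inductive step in positive depth, the cuspidality in depth zero, and the genericity of the embeddings of buildings.
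\end{abstract}

\tableofcontents

\section{Introduction}

The theory of types studies the representations of a $p$-adic group through their restrictions to compact open subgroups. It needs a construction of types, and it needs an exhaustion theorem saying that the construction misses no representation. This paper gives a short proof of the exhaustion theorem for tame groups.

Let $G$ be a connected reductive group over a non-archimedean local field $k$ of residual characteristic $p$. Suppose that $G$ splits over a tamely ramified extension, and write $W$ for its absolute Weyl group. Extending work of Adler (\cite{Adler}), Yu (\cite{Yu}) constructed supercuspidal representations of $G(k)$. His input consists of a chain of twisted Levi subgroups, generic characters of these subgroups, and a depth-zero supercuspidal representation of the smallest one. Kim (\cite{Kim}) showed that the construction is exhaustive if $k$ has characteristic zero and $p$ is very large. Fintzen (\cite{Fintzen}) showed this for every $k$ when $p\nmid|W|$.

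For general representations, recall that the category of smooth representations of $G(k)$ is a product of Bernstein blocks, indexed by inertial classes $\fs$. An irreducible representation of a compact open subgroup is an \emph{$\fs$-type} (\cite{BK-types}) if the irreducible representations of $G(k)$ containing it are exactly those in the block of $\fs$. Kim and Yu (\cite{KimYu}) adapted Yu's construction to produce types. Fintzen proved that for $p\nmid|W|$ every smooth irreducible representation of $G(k)$ contains one of them. We reprove her two theorems in full generality as Theorem~\ref{Thm-types} and Theorem~\ref{Thm-supercuspidal}. To our knowledge her proof has so far been the only one in this generality. The later exhaustion results in \cite{Fi-mod-ell} and \cite{Dat-Fintzen} are derived from it.

To describe the argument, let $\pi$ be an irreducible representation. Suppose that we have already found twisted Levi subgroups $G=G_1\supseteq\dots\supseteq G_{n+1}=L$ and generic characters that occur in $\pi$. What is left of $\pi$ has a depth $s$ with respect to $L$, and the task is to lower $s$ to zero. We use three observations.

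First, among the points $x$ of the building of $L$ at which the depth $s$ is attained, we choose one that minimizes the product of the orders of a few Moy--Prasad quotients. Vectors can be carried from $x$ to a nearby point $y$, because a $p$-group acting on a symplectic $\bF_p$-space preserves a Lagrangian. Hence, if $L_{y,s+}$ still has a fixed vector, then passing from $x$ to $y$ changes none of the relevant filtration subgroups (Proposition~\ref{Prop-rigid}). For $s=0$ this immediately gives the two conditions that Kim and Yu impose.

Second, for $s>0$ we pick a character of $L_{x,s/2+}/L_{x,s+}$, and not just of $L_{x,s}/L_{x,s+}$, and we represent it by a semisimple element $X$ of the dual Lie algebra. This element already vanishes on the complement of the Lie algebra of the next twisted Levi subgroup, so there is no error term to conjugate away. Moving $x$ towards the building of the torus that fixes $X$ shows that $X$ is generic to leading order.

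Third, the generic element in question is simply the average of $X$ over the stabilizer of its leading term in the Weyl group. This uses $p\nmid|W|$ directly and requires no list of bad primes or torsion primes.

As a result, several parts of \cite{Fintzen} are no longer needed: the invariant theory and the invariant bilinear form of \S3, the conjugation lemmas of \S5, the continuity of the depth function in \S6, and the subsequent reconstruction of the characters in \S7. We use no result of that paper. Besides standard structure theory, we quote the definition of Yu's representations and the two theorems which say that the constructions produce types and irreducible representations (Theorems~\ref{Thm-KY} and~\ref{Thm-Yu}). The proof in \cite{Fintzen} relies on these as well.

Much of the plan is due to others. Lowering the depth one twisted Levi subgroup at a time by minimizing over the building, and obtaining cuspidality from an extremal choice of the point, is Fintzen's strategy. It extends that of Moy and Prasad (\cite{MP1,MP2}). Lemma~\ref{Lemma-Weil} is a short form of an argument in her proof of \cite[Lemma~7.10]{Fintzen}. She uses it in depth zero, while we use it at every depth. Heisenberg representations at nearby points are also compared in \cite{Dat,KimYu,Dat-Fintzen}. The multiplicity space of Lemma~\ref{Lemma-factor} occurs in depth zero in \cite[\S18]{Kim}. Lemma~\ref{Lemma-point} is a version of \cite[Lemma~8.2]{Yu} and \cite[Lemma~2.3.3]{KM}, for which we give a direct proof. Generic elements, in the guise of good elements, were produced by other methods in \cite{AR,Fi-tori}.

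Representing characters of half-depth quotients by semisimple elements goes back to the work of Howe and Moy on $\GL_n$ (\cite{Howe,Moy}). For $\GL_n$ and for classical groups, lattice methods give exhaustion theorems that also cover primes excluded here, see for instance \cite{BK,Stevens}.

\medskip
\textbf{Structure of the paper.}
Section~\ref{Sec-p} records the hypothesis on $p$, and Section~\ref{Sec-generic} extracts generic characters from semisimple elements. Section~\ref{Sec-datum} defines data and recalls Yu's construction. Section~\ref{Sec-move} proves the rigidity property. We use it to reach depth zero in Section~\ref{Sec-existence} and to obtain a type in Section~\ref{Sec-types}. Section~\ref{Sec-sc} treats supercuspidal representations.

\medskip
\textbf{Conventions and notation.}
Representations are smooth and complex. We write $\cO$ and $\cP$ for the valuation ring of $k$ and its maximal ideal, and $\val$ for the valuation of an algebraic closure $\bar k$ with $\val(k^*)=\bZ$. We fix a character $\varphi:k\to\bC^*$ that is trivial on $\cP$ but not on $\cO$. Lie algebras are denoted by fraktur letters, duals by a star, and extension of scalars by a subscript.

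Let $H$ be a connected reductive $k$-group and $T$ a maximal torus of $H$, always defined over $k$ unless we say otherwise. Then $X^*(T)$, $X_*(T)$, $\Phi(H,T)$ and $W(H,T)$ are the absolute character lattice, cocharacter lattice, root system and Weyl group. A \emph{twisted Levi subgroup} is a $k$-subgroup that becomes a Levi subgroup over $\bar k$.

We write $\sB(H,E)$ for the enlarged building over a field $E$, and $\sA(T,E)$ for the apartment of $T$ if $E$ splits $T$. The building of a tame twisted Levi subgroup is identified with its image in the building of the ambient group. The Moy--Prasad filtrations over $k$ are denoted by $H_{x,r}$, $\fh_{x,r}$ and $\fh^*_{x,r}$, with the usual meaning of $r+$. Thus $X\in\fh^*_{x,-r}$ means $X(\fh_{x,r+})\subset\cP$, and $X\in\fh^*_{x,(-r)+}$ means $X(\fh_{x,r})\subset\cP$.

\section{Assumption on the residue field characteristic}\label{Sec-p}

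\begin{Assumption}\label{Assumption}
The group $G$ is split by a tamely ramified extension of $k$, and $|W|$ is prime to $p$.
\end{Assumption}

This assumption is in force from now on. The irreducible representations of a torus are characters, and for these both theorems are trivial. We therefore suppose that $G$ is not a torus. Then $|W|$ is even, so $p$ is odd.

\begin{Lemma}\label{Lemma-tori}
There is an integer $e\geq1$ such that every maximal torus of $G$ splits over a finite tame Galois extension $E$ of $k$ with $\val(E^*)\subset\frac1e\bZ$.
\end{Lemma}

\begin{proof}
Let $E_0$ be a finite tame Galois extension that splits $G$. Given a maximal torus $T$, let $E$ be the composite of $E_0$ and the splitting field of $T$. The absolute Galois group of $E_0$ acts on $X^*(T)$ through $W$, so $[E:E_0]$ divides $|W|$. Hence $E/k$ is tame, and $e=[E_0:k]\cdot|W|$ will do.
\end{proof}

In particular, every twisted Levi subgroup of $G$ satisfies Assumption~\ref{Assumption}. Splitting fields of tori will always be chosen as in the lemma.

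\section{Semisimple and generic elements}\label{Sec-generic}

In this section $L$ is a twisted Levi subgroup of $G$. We use the following standard facts, see \cite{KP}, \cite[\S1]{Adler} and \cite[\S\S1--2]{Yu}.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} For a finite tame Galois extension $E/k$ we have $\sB(L,k)=\sB(L,E)^{\Gal(E/k)}$. The filtrations of $\fl$, of $\fl^*$ and, in positive depth, of $L(k)$ are obtained from those over $E$ by intersection. Every apartment of $\sB(L,k)$ lies in $\sA(T,E)$ for some maximal torus $T$ of $L$ with splitting field $E$.

\item\label{B2} Let $T$ be a maximal torus of $L$ split by $E$. Fix a Chevalley system $(u_\alpha)$, put $Y_\alpha=du_\alpha(1)$ and $H_\alpha=d\check\alpha(1)=[Y_\alpha,Y_{-\alpha}]$, and identify $\sA(T,E)$ with $X_*(T)\otimes\bR$ accordingly. Let $z\in\sA(T,E)$. Then $u_\alpha(c)$ fixes $z$ if $\val(c)+\alpha(z)\geq0$. A linear form $X$ lies in $(\fl_E)^*_{z,-s}$ if and only if
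\[
\val X(Y)\geq-s\ \text{ for } Y\in X_*(T)\otimes\cO_E,\qquad
\val X(Y_\alpha)\geq\alpha(z)-s\ \text{ for }\alpha\in\Phi(L,T).
\]
Strict inequalities describe $(\fl_E)^*_{z,(-s)+}$.

\item\label{B3} For $s>0$ there is the Moy--Prasad isomorphism $L_{x,s/2+}/L_{x,s+}\simeq\fl_{x,s/2+}/\fl_{x,s+}$. If $x\in\sA(T,E)$, it is the restriction of the isomorphism over $E$ given by $u_\alpha(c)\mapsto cY_\alpha$ and $\lambda(1+c)\mapsto c\,d\lambda(1)$ for $\lambda\in X_*(T)$. It does not depend on $T$. By these formulas it matches subgroups defined by root group filtrations with the corresponding lattices, and it is compatible with passage to twisted Levi subgroups and to $L/L^\der$. We use it to view $\varphi\circ X$ as a character of $L_{x,s/2+}$ for $X\in\fl^*_{x,-s}$.
\end{enumerate}

The inequalities in \ref{B2} are affine in $z$. So if $x,z\in\sB(L,k)$ and $y=(1-\eps)x+\eps z$ with $0<\eps\leq1$, then
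\begin{equation}\label{eq-convex}
\fl^*_{x,-s}\cap\fl^*_{z,-s}\subset\fl^*_{y,-s}
\qquad\text{and}\qquad
\fl^*_{x,-s}\cap\fl^*_{z,(-s)+}\subset\fl^*_{y,(-s)+}.
\end{equation}

For a twisted Levi subgroup $L'$ of $L$ we have $\fl=\fl'\oplus\fn$, where $\fn$ is the sum of the non-trivial weight spaces of the connected center of $L'$. We regard $(\fl')^*$ as the space of linear forms on $\fl$ that vanish on $\fn$. In particular, $\ft_E^*=X^*(T)\otimes E$ is the space of forms that vanish on all root spaces of $T$. These are exactly the forms fixed by $T$.

The next definition is that of \cite[\S\S8--9]{Yu}, in the formulation of \cite[\S2.1]{Fi-mod-ell}. We require it at all points of the building, and we allow $L'=L$.

\begin{Def}
Let $s>0$. A character $\phi$ of $L'(k)$ is \emph{$L$-generic of depth $s$} if there are an $L'$-invariant $X_0\in(\fl')^*$ and a maximal torus $T$ of $L'$, split by $E$, with the following properties.
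\begin{enumerate}[label=(GE\arabic*),start=0,leftmargin=4em]
\item For all $y\in\sB(L',k)$ we have $X_0\in(\fl')^*_{y,-s}\setminus(\fl')^*_{y,(-s)+}$, and $\phi$ equals $\varphi\circ X_0$ on $L'_{y,s}$.
\item $\val X_0(H_\alpha)=-s$ for all $\alpha\in\Phi(L,T)\setminus\Phi(L',T)$.
\item The class of $X_0$ in $(\ft_E)^*_{-s}/(\ft_E)^*_{(-s)+}$ has stabilizer $W(L',T)$ in $W(L,T)$.
\end{enumerate}
\end{Def}

\begin{Lemma}\label{Lemma-dense}
Every non-empty open subset of $\fl^*$ contains an element that is fixed by a maximal torus of $L$.
\end{Lemma}

\begin{proof}
Work first over $\bar k$, with a maximal torus $T_0$ of $L_{\bar k}$. Let $\Omega$ be the set of $X\in\ft_0^*$ with $X(H_\alpha)\neq0$ for all roots $\alpha$. It is non-empty, because $d\alpha(H_\alpha)=2\neq0$. For $X\in\Omega$ the alternating form $X([\cdot,\cdot])$ has radical $\ft_0$. Hence the action map $L_{\bar k}\times\Omega\to\fl^*_{\bar k}$ has surjective differential, and its image is Zariski open. Moreover, the scheme-theoretic stabilizer of $X$ contains $T_0$ and has Lie algebra $\ft_0$, so its identity component is $T_0$.

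A non-empty open subset of $\fl^*$ is Zariski dense, so it contains an element of the image. The identity component of the stabilizer of this element is a maximal torus defined over $k$.
\end{proof}

\begin{Lemma}\label{Lemma-point}
Let $x\in\sB(L,k)$, and let $X\in\fl^*_{x,-s}$ be fixed by a maximal torus $T$ of $L$ with splitting field $E$.
\begin{enumerate}[label=(\alph*)]
\item We have $X\in(\ft_E)^*_{-s}$.
\item If $L'\supset T$ is a twisted Levi subgroup of $L$ and $\val X(H_\alpha)=-s$ for all $\alpha\in\Phi(L,T)\setminus\Phi(L',T)$, then $x\in\sB(L',k)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $TU$ be a Borel subgroup of $L_E$. By the Iwasawa decomposition, $x=uz$ with $u\in U(E)$ and $z\in\sA(T,E)$. Then $X\circ\Ad(u)\in(\fl_E)^*_{z,-s}$. For $Y\in\ft_E$ we have $\Ad(u)Y\in Y+\fu$, and $X$ vanishes on $\fu$. So (a) follows from \ref{B2}.

For (b), choose $U$ such that $L'_E$ is the Levi factor of a standard parabolic subgroup, and let $R\subset U$ be the unipotent radical of that parabolic subgroup. Let $R_h$ be generated by the root groups in $R$ of height at least $h$. We can write $x=u'u''z$ with $u'\in(U\cap L'_E)(E)$ and $u''\in R_h(E)$ for $h=1$. We show that $h$ can always be increased.

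Write $u''=u'''\prod_\alpha u_\alpha(c_\alpha)$, where $u'''\in R_{h+1}(E)$ and $\alpha$ runs over the roots of $R$ of height $h$. For each such $\alpha$, a comparison of heights gives
\[
\Ad(u'')Y_{-\alpha}\in Y_{-\alpha}+c_\alpha H_\alpha+\fu .
\]
Now $\Ad(u')$ preserves $\fu$, fixes $H_\alpha$ modulo $\fu$, and maps $Y_{-\alpha}$ into $\fn_E$. Since $X$ vanishes on $\fu$ and $\fn_E$, we get
\[
X(\Ad(u'u'')Y_{-\alpha})=c_\alpha X(H_\alpha).
\]
By \ref{B2} the left side has valuation at least $-\alpha(z)-s$. Hence $\val(c_\alpha)+\alpha(z)\geq0$, and $u_\alpha(c_\alpha)$ fixes $z$. Thus $x=u'u'''z$, as desired.

For large $h$ the group $R_h$ is trivial, so $x=u'z\in\sB(L',E)$. Since $x$ is Galois invariant, it lies in $\sB(L',k)$.
\end{proof}

\begin{Prop}\label{Prop-generic}
Let $s>0$ and $x\in\sB(L,k)$, and let $X\in\fl^*_{x,-s}$ be fixed by a maximal torus of $L$. Then there are a twisted Levi subgroup $L'$ of $L$ and an element $X_0\in\fl^*_{x,-s}$ with the following properties.
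\begin{enumerate}[label=(\alph*)]
\item $X\in(\fl')^*$ and $x\in\sB(L',k)$.
\item There is a point $z\in\sB(L,k)$ with $X\in\fl^*_{z,-s}$ and $X-X_0\in\fl^*_{z,(-s)+}$.
\item If $X_0\notin\fl^*_{x,(-s)+}$, then $s\in\frac1e\bZ$, and $L'(k)$ has an $L$-generic character of depth $s$ that equals $\varphi\circ X_0$ on $L'_{x,s}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $T$ be a maximal torus that fixes $X$, with splitting field $E$, and put $\Lambda=X^*(T)$. Let $\fa$ and $\fa_+$ be the sets of elements of $E$ of valuation $\geq-s$ and $>-s$, respectively. By Lemma~\ref{Lemma-point}(a) we have $X\in\Lambda\otimes\fa$. Let $W'\subset W(L,T)$ be the stabilizer of the class $\bar X$ of $X$ in $\Lambda\otimes(\fa/\fa_+)$, and define
\[
X_0=\frac1{|W'|}\sum_{w\in W'}wX .
\]
Since $|W'|$ is a unit in $\cO$, we have
\begin{equation}\label{eq-average}
X_0\in\Lambda^{W'}\otimes\fa\qquad\text{and}\qquad X-X_0\in\Lambda\otimes\fa_+ .
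\end{equation}
The Galois group fixes $X$ and normalizes $W(L,T)$. So it normalizes $W'$ and fixes $X_0$. By \ref{B2}, any Galois fixed point $z$ of $\sA(T,E)$ satisfies (b).

Let $\Phi'$ be the set of roots whose coroots annihilate $\Lambda^{W'}$. It is Galois stable, and it is the intersection of $\Phi(L,T)$ with a subspace of $\Lambda\otimes\bR$. Hence it is the root system of a twisted Levi subgroup $L'\supset T$. The pointwise stabilizer of $\Lambda^{W'}$ in $W(L,T)$ is generated by the reflections it contains (\cite[V.3.3, Proposition~2]{Bourbaki}), so it equals $W(L',T)$. It contains $W'$. It also fixes $X_0$, and hence $\bar X$, by \eqref{eq-average}. Therefore
\[
W'=W(L',T).
\]
If $\alpha\notin\Phi'$, then the reflection $s_\alpha$ is not in $W'$, so it moves $\bar X$. Since $s_\alpha X=X-X(H_\alpha)\,d\alpha$, this forces $\val X(H_\alpha)=-s$. Now (a) follows from Lemma~\ref{Lemma-point}(b). By \eqref{eq-average}, $X_0$ satisfies (GE1) and (GE2).

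The equality $W'=W(L',T)$ also shows that $\Lambda^{W'}$ is the character lattice of the torus $D=L'/(L')^\der$. So $X_0$ is the pullback of an element of $\fd^*_{-s}$, and in particular it is $L'$-invariant. Its depth is constant on $\sA(T,E)$ by \ref{B2}, and hence on $\sB(L',E)=L'(E)\sA(T,E)$. This gives $X_0\in\fl^*_{x,-s}$.

Finally, suppose that $X_0\notin\fl^*_{x,(-s)+}$. Then $\fa\neq\fa_+$, so $s\in\val(E^*)\subset\frac1e\bZ$. Extend the character $\varphi\circ X_0$ of $D(k)_s/D(k)_{s+}$ to $D(k)$, and pull it back to $L'(k)$. By \ref{B3} the resulting character satisfies (GE0). This proves (c).
\end{proof}

\section{The datum}\label{Sec-datum}

For the rest of the paper we fix an irreducible representation $(\pi,V_\pi)$ of $G(k)$. We index the input of Yu's construction as in \cite[\S2]{Fi-Yu}, where the translation to Yu's indexing can be found. Unlike the data of \cite{Fintzen}, ours contain the characters from the start, and they contain neither a point nor a depth-zero representation.

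\begin{Def}
A \emph{datum} $\Sigma$ of length $n\geq0$ consists of twisted Levi subgroups $G=G_1\supseteq G_2\supsetneq\dots\supsetneq G_{n+1}$, real numbers $r_1>\dots>r_n>0$, and, for $1\leq i\leq n$, a character $\phi_i$ of $G_{i+1}(k)$ that is $G_i$-generic of depth $r_i$.
\end{Def}

Given $\Sigma$, we set $r_0=\infty$ and
\[
L=G_{n+1},\qquad \chi_i=\prod_{j<i}\phi_j|_{G_i(k)}\quad(1\leq i\leq n+1),\qquad \chi=\chi_{n+1}.
\]
Let $x\in\sB(L,k)$ and $1\leq i\leq n$. Choose a maximal torus $T$ of $G_{i+1}$ with $x\in\sA(T,E)$, and denote its root groups by $U_\alpha$. Let $G_i(E)_{x,a,b}$ be generated by $T(E)_a$, the groups $U_\alpha(E)_{x,a}$ for the roots of $G_{i+1}$, and the groups $U_\alpha(E)_{x,b}$ for the other roots of $G_i$. We need the three groups
\[
J_{i,x}(E)=G_i(E)_{x,r_i,\frac{r_i}2},\qquad
J^+_{i,x}(E)=G_i(E)_{x,r_i,\frac{r_i}2+},\qquad
N_{i,x}(E)=G_i(E)_{x,r_i+,\frac{r_i}2+}.
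\]
Their intersections with $G(k)$ are denoted by $J_{i,x}\supset J^+_{i,x}\supset N_{i,x}$. They do not depend on $T$ and $E$ (\cite[\S\S1--2]{Yu}).

\begin{Def}
For $x\in\sB(L,k)$ and $0\leq s<r_n$, let $V_\pi(x,s)$ be the space of vectors in $V_\pi$ on which
\[
N_{i,x}\text{ acts by }\chi_i\text{ for }1\leq i\leq n,\qquad\text{and}\qquad L_{x,s+}\text{ acts by }\chi .
\]
We say that $\pi$ \emph{contains} $\Sigma$ if one of these spaces is non-zero. In that case the \emph{relative depth} $d(\Sigma)$ is the infimum of the numbers $s$ for which some $V_\pi(x,s)$ is non-zero.
\end{Def}

Note that the characters $\chi_i$ do not depend on $x$. Since $\pi$ is smooth, it contains the datum of length zero.

We now recall Yu's construction from \cite[\S4, \S11]{Yu}; see also \cite[\S2]{Fi-Yu} and \cite[7.4]{KimYu}. Put $J_x=J_{1,x}\cdots J_{n,x}$, and let $L_{[x]}$ be the stabilizer in $L(k)$ of the image of $x$ in the reduced building of $G$.

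\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y1} The groups $J_{i,x}$, $J^+_{i,x}$ and $N_{i,x}$ are normalized by $L_{[x]}$, $(G_{i+1})_{x,0+}$ and $J_{i,x}$. We have
\[
[(G_{i+1})_{x,0+},J_{i,x}]\subset N_{i,x}\qquad\text{and}\qquad J^+_{i,x}=(G_{i+1})_{x,r_i}N_{i,x}.
\]
There is a character $\hat\phi_i$ of $J^+_{i,x}$ that equals $\phi_i$ on $(G_{i+1})_{x,r_i}$ and is trivial on $N_{i,x}$.

\item\label{Y2} Identify the $p$-th roots of unity with $\bF_p$. The pairing $\langle a,b\rangle=\hat\phi_i(aba^{-1}b^{-1})$ makes $\sV_i=J_{i,x}/J^+_{i,x}$ a symplectic $\bF_p$-space. Let $\sV_i^\sharp=\sV_i\times\bF_p$ be the Heisenberg group, with product $(v,a)(v',a')=(v+v',a+a'+\frac12\langle v,v'\rangle)$. Yu's special isomorphism is a surjective homomorphism $j_i:J_{i,x}\to\sV_i^\sharp$ that lifts the projection to $\sV_i$ and equals $(0,\hat\phi_i)$ on $J^+_{i,x}$.

It is the restriction of the analogous map over $E$. For any system $\Phi^+$ of positive roots, that map takes the group generated by $N_{i,x}(E)$ and the groups $U_\alpha(E)\cap J_{i,x}(E)$, $\alpha\in\Phi^+$, to elements with second coordinate zero. This is how $j_i$ is defined in \cite[Proposition~11.4]{Yu}. It is independent of $T$, $E$ and $\Phi^+$, see \cite[Definition~3.15, Remark~3.16]{HM}.

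\item\label{Y3} Let $\omega_i$ be the Weil--Heisenberg representation of $\Sp(\sV_i)\ltimes\sV_i^\sharp$. Its restriction to $\sV_i^\sharp$ is the unique irreducible representation with the tautological central character. If $\ell\subset\sV_i$ is Lagrangian, then the vectors fixed by $\ell\times\{0\}$ form a line. The stabilizer of $\ell$ in $\Sp(\sV_i)$ acts on this line by a character of order at most two (\cite[Theorem~2.4]{Gerardin}; the misprint noted in \cite{Fi-Yu} does not affect this statement).

\item\label{Y4} There is a representation $\kappa_x$ of $L_{[x]}J_x$ on $\omega_1\otimes\dots\otimes\omega_n$, given as follows. The group $J_{i,x}$ acts by $\chi_i$ times the action $\omega_i\circ j_i$ on the $i$-th factor. The group $L_{[x]}$ acts by $\chi$ times the product of the Weil representations, via the conjugation maps $L_{[x]}\to\Sp(\sV_i)$.
\end{enumerate}
By \ref{Y1}, the group $L_{x,0+}$ acts trivially on each $\sV_i$. It therefore acts on $\kappa_x$ by $\chi$.

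\begin{Lemma}\label{Lemma-factor}
The space $V_\pi(x,s)$ is stable under $L_{[x]}J_x$, and
\[
V_\pi(x,s)\simeq\rho_{x,s}\otimes\kappa_x
\]
for a representation $\rho_{x,s}$ of $L_{[x]}J_x$ that is trivial on $L_{x,s+}J_x$.
\end{Lemma}

\begin{proof}
Write $N_{n+1,x}=L_{x,s+}$. An element of $G_j(k)$ that normalizes $N_{j,x}$ preserves the $\chi_j$-eigenspace of $N_{j,x}$, because $\chi_j$ is a character of $G_j(k)$. This applies to $L_{[x]}$ for all $j$, and to $J_{i,x}$ for $j\leq i$.

Next let $g\in J_{i,x}$ and $h\in(G_{i+1})_{x,0+}$. By \ref{Y1} the commutator $h^{-1}g^{-1}hg$ lies in $N_{i,x}$, and $\chi_i$ is trivial on it. So $hgv=ghv$ for $v\in V_\pi(x,s)$. Taking $h\in N_{j,x}$ with $j>i$ completes the proof of stability. Taking $h\in J_{j,x}$ with $j>i$ shows that the actions of the groups $J_{i,x}$ on $V_\pi(x,s)$ commute with each other.

The group $(G_{i+1})_{x,r_i}$ lies in $N_{i+1,x}$, so it acts on $V_\pi(x,s)$ by $\chi_{i+1}=\chi_i\phi_i$. Hence $J^+_{i,x}$ acts by $\chi_i\hat\phi_i$, and by \ref{Y3} the group $J_{i,x}$ acts by a multiple of $\chi_i\otimes(\omega_i\circ j_i)$. As these actions commute, $V_\pi(x,s)$ is a multiple of the irreducible representation $\kappa_x|_{J_x}$. Now take $\rho_{x,s}=\Hom_{J_x}(\kappa_x,V_\pi(x,s))$. It is trivial on $L_{x,s+}$, since this group acts by $\chi$ on both $\kappa_x$ and $V_\pi(x,s)$.
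\end{proof}

\section{Some results used to move the point}\label{Sec-move}

Let $\Sigma$ be a datum contained in $\pi$, let $\sA\subset\sA(T,E)$ be an apartment of $\sB(L,k)$, and let $x\in\sA$ and $t\geq0$. The values at $x$ of the affine roots over $E$ form a discrete set. So the strict inequalities between these values and $t$ persist when $x$ and $t$ are moved slightly. Hence, for $(y,t')\in\sA\times\bR_{\geq0}$ close enough to $(x,t)$, we have
\begin{gather}
(G_i)_{x,t+}\subset(G_i)_{y,t'+}\subset(G_i)_{y,t'}\subset(G_i)_{x,t}\qquad(1\leq i\leq n+1),\label{eq-near}\\
N_{i,x}\subset N_{i,y}\subset J_{i,x}\qquad(1\leq i\leq n).\label{eq-near-N}
\end{gather}

\begin{Lemma}\label{Lemma-attained}
There is a point $x\in\sB(L,k)$ with $V_\pi(x,d(\Sigma))\neq0$.
\end{Lemma}

\begin{proof}
Put $s=d(\Sigma)$, and choose $(x_m,s_m)$ with $V_\pi(x_m,s_m)\neq0$ and $s_m\to s$. For $g\in L(k)$ we have $gV_\pi(x_m,s_m)=V_\pi(gx_m,s_m)$, and some compact subset of an apartment meets every $L(k)$-orbit in $\sB(L,k)$. So we may assume that the $x_m$ lie in one apartment and converge to a point $x$. By \eqref{eq-near} and \eqref{eq-near-N}, $V_\pi(x_m,s_m)\subset V_\pi(x,s)$ for large $m$.
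\end{proof}

\begin{Lemma}\label{Lemma-Weil}
If $y\in\sA$ is close enough to $x$, then $\kappa_x$ has a non-zero vector on which $N_{i,y}$ acts by $\chi_i$ for $1\leq i\leq n$, and on which $L_{y,0+}$ acts by $\chi$.
\end{Lemma}

\begin{proof}
The statement makes sense because $N_{i,y}\subset J_{i,x}$ and $L_{y,0+}\subset L_{x,0}$. By \ref{Y4} it suffices to find, for each $i$, a non-zero vector of $\omega_i$ that is fixed by $j_i(N_{i,y})$ and by the image $Q$ of $L_{y,0+}$ in $\Sp(\sV_i)$.

Choose a system of positive roots that contains all $\alpha$ with $\alpha(y-x)>0$. Each of the generating subgroups of $N_{i,y}(E)$ lies either in $N_{i,x}(E)$ or in $U_\alpha(E)\cap J_{i,x}(E)$ for such an $\alpha$. So \ref{Y2} gives $j_i(N_{i,y})=\ell_0\times\{0\}$ for a subspace $\ell_0$ of $\sV_i$. This subspace is isotropic, because $\ell_0\times\{0\}$ is a group. It is $Q$-stable, because $L_{y,0+}$ normalizes $N_{i,y}$.

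Let $\ell\supset\ell_0$ be a maximal $Q$-stable isotropic subspace. If $\ell^\perp/\ell$ were non-zero, the $p$-group $Q$ would fix a non-zero vector in it, and we could enlarge $\ell$. So $\ell$ is Lagrangian. By \ref{Y3}, $Q$ acts on the line fixed by $\ell\times\{0\}$ through a character of order at most two. Since $p$ is odd, this character is trivial.
\end{proof}

\begin{Def}
Let $s=d(\Sigma)$. A point $x\in\sB(L,k)$ with $V_\pi(x,s)\neq0$ is \emph{optimal} if it minimizes, among all such points, the positive integer
\[
\nu(x)=[L_{x,s}:L_{x,s+}]\cdot\prod_{i=1}^n\,[(G_i)_{x,\frac{r_i}2}:(G_i)_{x,\frac{r_i}2+}].
\]
\end{Def}

Optimal points exist by Lemma~\ref{Lemma-attained}. They have the following rigidity property.

\begin{Prop}\label{Prop-rigid}
Let $s=d(\Sigma)$, let $x$ be optimal, and let $\sA$ be an apartment of $\sB(L,k)$ that contains $x$. Suppose that $y\in\sA$ is close enough to $x$ and that $L_{y,s+}$ fixes a non-zero vector of $\rho_{x,s}$. Then
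\[
L_{y,s}=L_{x,s},\qquad L_{y,s+}=L_{x,s+},\qquad
(G_i)_{y,\frac{r_i}2+}=(G_i)_{x,\frac{r_i}2+}\quad(1\leq i\leq n).
\]
\end{Prop}

\begin{proof}
Let $m$ be the fixed vector, and let $w\in\kappa_x$ be as in Lemma~\ref{Lemma-Weil}. The groups $N_{i,y}\subset J_x$ fix $m$ as well, and $L_{y,s+}\subset L_{y,0+}$. So the non-zero vector $m\otimes w\in V_\pi(x,s)$ lies in $V_\pi(y,s)$, and hence $\nu(y)\geq\nu(x)$. On the other hand, \eqref{eq-near} with $t'=t$ shows that each factor of $\nu(y)$ is at most the corresponding factor of $\nu(x)$. Equality holds only if both outer inclusions in \eqref{eq-near} are equalities.
\end{proof}

\section{Every irreducible representation contains a datum of relative depth zero}\label{Sec-existence}

\begin{Thm}\label{Thm-datum}
The representation $\pi$ contains a datum $\Sigma$ with $d(\Sigma)=0$.
\end{Thm}

\begin{proof}
Let $\Sigma$ be contained in $\pi$ with $s=d(\Sigma)>0$. We show that $s\in\frac1e\bZ$ and that $\pi$ contains a datum of smaller relative depth. Starting from the datum of length zero, we then reach relative depth zero in finitely many steps.

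Let $x$ be optimal. The finite abelian group $L_{x,s/2+}/L_{x,s+}$ acts on $\rho_{x,s}$, and we choose an eigenvector $m\neq0$. Its character is $\varphi\circ X$ for any $X$ in a certain coset of $\fl^*_{x,-s/2}$ in $\fl^*_{x,-s}$. By Lemma~\ref{Lemma-dense} we may take $X$ to be fixed by a maximal torus of $L$. Let $L'$, $X_0$ and $z$ be as in Proposition~\ref{Prop-generic}.

Put $y=(1-\eps)x+\eps z$ for a small $\eps>0$. By \eqref{eq-convex},
\[
X\in\fl^*_{y,-s}\qquad\text{and}\qquad X-X_0\in\fl^*_{y,(-s)+}.
\]
By \eqref{eq-near} and \ref{B3}, the groups $L_{y,s+}$ and $L_{y,s}$ lie between $L_{x,s+}$ and $L_{x,s}$, and they correspond to the lattices $\fl_{y,s+}$ and $\fl_{y,s}$. So the first relation says that $L_{y,s+}$ fixes $m$. Proposition~\ref{Prop-rigid} then gives $L_{y,s}=L_{x,s}$. The second relation now says that $\varphi\circ X$ and $\varphi\circ X_0$ agree on $L_{x,s}$.

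Let $v=m\otimes w\in V_\pi(x,s)$ for any non-zero $w\in\kappa_x$. Since $L_{x,0+}$ acts on $\kappa_x$ by $\chi$,
\begin{equation}\label{eq-v}
L_{x,s/2+}\text{ acts on $v$ by }\chi\cdot(\varphi\circ X),\qquad
L_{x,s}\text{ acts on $v$ by }\chi\cdot(\varphi\circ X_0).
\end{equation}
Choose $0\leq s'<s$ so close to $s$ that $L_{x,s'+}=L_{x,s}$ and $L'_{x,s'+}=L'_{x,s}$. If $X_0$ were in $\fl^*_{x,(-s)+}$, then $v$ would lie in $V_\pi(x,s')$, contradicting $s=d(\Sigma)$. So Proposition~\ref{Prop-generic}(c) applies. It shows that $s\in\frac1e\bZ$, and it provides an $L$-generic character $\phi$ of $L'(k)$ of depth $s$. By \eqref{eq-v}, the group $L'_{x,s'+}$ acts on $v$ by $\chi\phi$.

\textbf{Case 1: $L'\neq L$ or $n=0$.}
Define $\Sigma'$ by appending $G_{n+2}=L'$, $r_{n+1}=s$ and $\phi_{n+1}=\phi$ to $\Sigma$. Under \ref{B3}, the new group $N_{n+1,x}$ corresponds to $\fl_{x,s+}+(\fn\cap\fl_{x,s/2+})$. As $X\in(\fl')^*$ vanishes on $\fn$, it follows from \eqref{eq-v} that $N_{n+1,x}$ acts on $v$ by $\chi=\chi_{n+1}$.

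\textbf{Case 2: $L'=L$ and $n\geq1$.}
Define $\Sigma'$ by replacing $\phi_n$ with $\phi_n\phi$. This character is still $G_n$-generic of depth $r_n$, because $\phi$ has depth $s<r_n$.

In both cases the groups $N_{i,x}$ and the characters $\chi_i$ with $i\leq n$ are unchanged. The last group of $\Sigma'$ is $L'$, its building contains $x$, and the product of the characters of $\Sigma'$ is $\chi\phi$. So $v$ lies in the space $V_\pi(x,s')$ formed with $\Sigma'$, and $d(\Sigma')\leq s'<s$.
\end{proof}

\section{From a datum to types}\label{Sec-types}

Let $\Sigma$ be a datum and $x\in\sB(L,k)$, and set $r_{n+1}=0$. Let $S$ be a maximal split torus of $L$ whose apartment contains $x$. Let $A$ be the largest subtorus of $S$ that is killed by the gradients of all affine roots of $L$ vanishing at $x$. Put
\[
M_i=\Cent_{G_i}(A)\quad(1\leq i\leq n+1),\qquad M=M_{n+1}.
\]
By \cite[6.3, 6.4]{MP2}, $A$ is the maximal split torus in the center of $M$, the parahoric subgroup $M_{x,0}$ of $M(k)$ is maximal, and $M_{x,0}/M_{x,0+}\simeq L_{x,0}/L_{x,0+}$. Let $M_x$ be the stabilizer of $x$ in $M(k)$, and put $K=M_xL_{x,0}J_x$. In this notation the construction of Kim and Yu reads as follows. Their standing hypotheses on $p$ are implied by Assumption~\ref{Assumption}.

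\begin{Thm}[{\cite[7.1--7.5]{KimYu}}]\label{Thm-KY}
Let $\rho$ be an irreducible representation of $K$ that is trivial on $L_{x,0+}J_x$. Assume the following.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The restriction of $\rho$ to $L_{x,0}$ contains a cuspidal representation of $L_{x,0}/L_{x,0+}$.
\item\label{K2} Let $1\leq i\leq n+1$, and let $S_i$ be a maximal split torus of $M_i$ whose apartment contains $x$. Then $U_{a,x,\frac{r_i}2}=U_{a,x,\frac{r_i}2+}$ for every root $a$ of $S_i$ in $G_i$ that is not a root in $M_i$.
\end{enumerate}
Then $(K,\rho\otimes\kappa_x)$ is an $\fs$-type for some $\fs$, and it is a $G$-cover of a type of $M_1$. In particular, a representation of $G(k)$ that contains it has a non-zero Jacquet module along each parabolic subgroup with Levi factor $M_1$.
\end{Thm}

Here $U_{a,x,t}$ is the filtration of the relative root group $U_a(k)$. Condition \ref{K2} is the requirement of Kim and Yu that the diagram of embeddings of buildings be generic.

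\begin{Lemma}\label{Lemma-conditions}
Suppose that $\pi$ contains $\Sigma$, that $d(\Sigma)=0$, and that $x$ is optimal. Then every irreducible constituent of $\rho_{x,0}|_{L_{x,0}}$ is a cuspidal representation of $L_{x,0}/L_{x,0+}$, and \ref{K2} holds.
\end{Lemma}

\begin{proof}
The unipotent radical of a proper parabolic subgroup of $L_{x,0}/L_{x,0+}$ has the form $L_{y,0+}/L_{x,0+}\neq1$, where $y$ is any point of a suitable facet with $x$ in its closure. Take $y$ close to $x$ in an apartment containing this facet. Since $L_{y,0+}\neq L_{x,0+}$, Proposition~\ref{Prop-rigid} shows that $L_{y,0+}$ fixes no non-zero vector of $\rho_{x,0}$. This proves cuspidality.

Let $a$ be as in \ref{K2}. It is non-trivial on $A$, so there is $\lambda\in X_*(A)$ with $\langle\lambda,a\rangle>0$. For small $\eps>0$, the point $y=x+\eps\lambda$ lies in the apartments of both $S$ and $S_i$. By the definition of $A$, it lies in the same facet of $\sB(L,k)$ as $x$. So $L_{y,0+}=L_{x,0+}$ fixes all of $\rho_{x,0}$, and Proposition~\ref{Prop-rigid} applies. We obtain
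\[
U_{a,x,\frac{r_i}2}\subset(G_i)_{y,\frac{r_i}2+}=(G_i)_{x,\frac{r_i}2+}.
\]
Intersecting with $U_a(k)$ gives \ref{K2}.
\end{proof}

\begin{Thm}\label{Thm-types}
Under Assumption~\ref{Assumption}, each smooth irreducible representation $\pi$ of $G(k)$ contains an $\fs$-type given by the construction of Kim and Yu.
\end{Thm}

\begin{proof}
By Theorem~\ref{Thm-datum}, $\pi$ contains a datum $\Sigma$ with $d(\Sigma)=0$. Let $x$ be optimal, and let $\rho$ be an irreducible subrepresentation of $\rho_{x,0}|_K$. By Lemma~\ref{Lemma-factor}, $\pi$ contains $\rho\otimes\kappa_x$. By Lemma~\ref{Lemma-conditions}, the hypotheses of Theorem~\ref{Thm-KY} hold.
\end{proof}

\section{Exhaustion of supercuspidal representations}\label{Sec-sc}

We keep the notation of Section~\ref{Sec-types}. The torus $A$ is central in $G$ if and only if $Z(L)/Z(G)$ is anisotropic and $x$ maps to a vertex of the reduced building of $L$. In that case $L_{[x]}$ is the stabilizer of this vertex, and Yu's construction reads as follows.

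\begin{Thm}[{\cite[Theorem~15.1]{Yu}, \cite[Theorem~3.1]{Fi-Yu}}]\label{Thm-Yu}
Suppose that $A$ is central in $G$. Let $\tilde\rho$ be an irreducible representation of $L_{[x]}J_x$ that is trivial on $L_{x,0+}J_x$ and whose restriction to $L_{x,0}/L_{x,0+}$ is cuspidal. Then the compactly induced representation $\ind_{L_{[x]}J_x}^{G(k)}(\tilde\rho\otimes\kappa_x)$ is irreducible and supercuspidal.
\end{Thm}

\begin{Thm}\label{Thm-supercuspidal}
Under Assumption~\ref{Assumption}, each irreducible supercuspidal representation $\pi$ of $G(k)$ is one of the representations of Theorem~\ref{Thm-Yu}, that is, it is given by Yu's construction.
\end{Thm}

\begin{proof}
Take $\Sigma$ and $x$ as in the proof of Theorem~\ref{Thm-types}. By Theorem~\ref{Thm-KY}, $\pi$ has a non-zero Jacquet module for the Levi subgroup $M_1=\Cent_G(A)$. As $\pi$ is supercuspidal, $M_1=G$, so $A$ is central in $G$.

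The space $V_\pi(x,0)$ is fixed by an open subgroup of $G(k)$, namely $N_{1,x}$ if $n\geq1$ and $G_{x,0+}$ if $n=0$. Since $\pi$ is admissible, $\rho_{x,0}$ is finite dimensional. It therefore has an irreducible $L_{[x]}J_x$-subrepresentation $\tilde\rho$. By Lemma~\ref{Lemma-conditions}, Theorem~\ref{Thm-Yu} applies to $\tilde\rho$. Lemma~\ref{Lemma-factor} and Frobenius reciprocity give a non-zero map
\[
\ind_{L_{[x]}J_x}^{G(k)}(\tilde\rho\otimes\kappa_x)\longrightarrow\pi .
\]
Both sides are irreducible, so this map is an isomorphism.
\end{proof}

We also obtain the analogue of the criterion \cite[Corollary~8.3]{Fintzen}.

\begin{Cor}
Let $\pi$ be irreducible, let $\Sigma$ be a datum contained in $\pi$ with $d(\Sigma)=0$, and let $x$ be optimal. Then $\pi$ is supercuspidal exactly when $Z(L)/Z(G)$ is anisotropic and $x$ maps to a vertex of the reduced building of $L$.
\end{Cor}

\begin{proof}
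The first paragraph of the previous proof shows that the condition is necessary. The second paragraph uses only that $A$ is central in $G$, so the condition is also sufficient.
\end{proof}

\end{document}
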